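\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\pv}{\operatorname{p.v.}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Balls and spheres of Beurling projections}
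\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An $n$-dimensional space $\cS$ of real measurable functions on the line determines the set $\cM$ of projections onto the subspaces $e^{i\psi}H^2(\bR)$, $\psi\in\cS$. We show that if every nonzero member of $\cS$ has a nonzero derivative almost everywhere, then the strong closures of $\cM$ and $\cM\cup\cM^\perp$ are an $n$-ball and an $n$-sphere. This answers a question of Levene and Power. For functions with H\"older continuous derivative the condition is also necessary, and all compact closures are identified. The H\"older threshold is exact: below it, the boundary of $\cM$ can consist of two copies of an arbitrary continuum. For functions which are merely measurable we characterise the compactness of the closure and the existence of $\lim_{k\to\infty}[e^{ik\psi}H^2(\bR)]$, and we give a formula for this limit.
\end{abstract}

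\maketitle

\section{Introduction}

Let $H^2$ be the Hardy space of the upper half plane, regarded as a subspace of $L^2=L^2(\bR)$, and let $[\mathcal K]$ denote the orthogonal projection onto a closed subspace $\mathcal K$. A finite dimensional space $\cS$ of real measurable functions, taken modulo constants, determines the set
\[
\cM(\cS)=\{[e^{i\psi}H^2]:\psi\in\cS\}.
\]
We study its closure in the strong operator topology, and the closure $\Sigma(\cS)$ of $\cM(\cS)\cup\cM(\cS)^\perp$.

The first examples arose in the work of Katavolos and Power \cite{KP1}, \cite{KP2} on invariant subspace lattices. For the span of $x$ and $x^2$ the closure is a disc, whose boundary consists of ``strange limits'' of the form $[L^2(E)]$. (See \cite{Ka}, \cite{KaP} for later work on this example.) The general theory is due to Levene and Power \cite{LP}. They call $\psi$ \emph{admissible} if, off a set with no accumulation points, $\psi$ is $C^2$, $\psi'$ does not vanish and $\sgn\psi''$ is locally constant. For such functions they prove in \cite[Theorem 3.4]{LP} that
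\begin{equation}\label{eq:limit}
\lim_{k\to\infty}[e^{ik\psi}H^2]=[L^2(\{\psi'<0\})].
\end{equation}
An $n$-tuple is admissible if all its nontrivial linear combinations are admissible, with a locally uniform bound on the number of changes of $\sgn\psi''$. For the span $\cS$ of such a tuple, \cite[Theorem 4.2]{LP} gives
\begin{equation}\label{eq:closure}
\ol{\cM(\cS)}=\cM(\cS)\cup\big\{[L^2(\{\psi'<0\})]:\psi\in\cS\setminus\{0\}\big\}.
\end{equation}
Levene and Power show that this set is a disc when $n=2$ \cite[Proposition 4.8]{LP}, and a ball in several examples with $n=3$. They leave open whether it is always a ball \cite[Remark 4.14]{LP}. They also raise, after their Theorem 3.4, the problem of a formula for the limit when $\psi$ is only measurable and locally bounded. We know of no later progress on either question, and we answer both here.

Corollary~\ref{cor:ball} shows that \eqref{eq:closure} holds, and that
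\[
\ol{\cM(\cS)}\cong\ol{\bB^n},\qquad \Sigma(\cS)\cong S^n,\qquad n=\dim\cS,
\]
whenever each nonzero $\psi\in\cS$ has a nonzero derivative almost everywhere. No second derivative or continuity is needed, and a derivative in measure is enough. This is a case of Theorem~\ref{thm:ball}, which has no smoothness hypothesis: the closure is a ball as soon as the limits along rays exist and vary continuously.

For an arbitrary nonconstant measurable $\psi$, the role of $\sgn\psi'$ in \eqref{eq:limit} is played on a bounded interval $J$ by
\begin{equation}\label{eq:formula}
\sigma(x)=\lim_{\eps\downarrow0}\frac1\pi\pv\int_J
\frac{\eps\,(\psi(x)-\psi(y))}{\eps^2+(\psi(x)-\psi(y))^2}\,\frac{dy}{x-y}.
\end{equation}
We prove in Corollary~\ref{cor:formula} that $[e^{ik\psi}H^2]$ converges if and only if these limits exist in $L^2(J)$ and define a function $\sigma:\bR\to\{\pm1\}$. The limit is then $[L^2(\{\sigma=-1\})]$. In Theorem~\ref{thm:compact} the same integrals decide, for every $\cS$, whether the closure is compact, and identify it when it is.

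We then ask how far the condition on $\psi'$ is necessary. Suppose that the members of $\cS$ are admissible, or have H\"older continuous derivatives, or more generally are H\"older differentiable almost everywhere. Theorem~\ref{thm:holder} shows that the closure is a ball \emph{if and only if} $\psi'\ne0$ almost everywhere for each nonzero $\psi\in\cS$. Moreover, every compact closure is then the join of a compact connected abelian group and a sphere. Within the scale $C^{1,\omega}$ the necessity of the condition holds precisely when
\begin{equation}\label{eq:omega}
\limsup_{r\downarrow0}\frac{\log\omega(r)}{\log r}>0.
\end{equation}
Indeed, for every other modulus of continuity $\omega$, Theorem~\ref{thm:exotic} provides $\psi\in C^{1,\omega}$ for which the closure is a line compactified by a prescribed continuum at each end. Thus a compact closure of a manifold $\cM(\cS)\cong\bR^n$ need not be a ball in general.

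Several of our tools are borrowed. Cotlar's identity \cite{Co} takes the place of the oscillatory integral estimates of \cite{LP}. Proposition~\ref{prop:derivative} is a low regularity form of the standard computation of the semiclassical measure of a WKB state \cite{LiP}. The ball is realised as a zonoid \cite{Bo} by the gradient of a convex function. This is a classical device \cite[Section 26]{Ro}, which Ji and Schilling \cite{JS} use in a similar way for horofunction compactifications. The passage from regularity at each scale to dimension, by means of entropy, is in the spirit of \cite{LN} and \cite{HS}.

\section{Beurling projections}

We begin with notation and with the contribution of the countably valued functions.

A \emph{phase} is a real measurable function on $\bR$. Phases are identified if their difference is constant almost everywhere, and $\cS$ always denotes a finite dimensional real vector space of phases. Sets of projections carry the strong operator topology, which is metrisable. We write $|A|$ for Lebesgue measure. Convergence in measure refers to the probability measure $dw=dx/(\pi(1+x^2))$.

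Put $P=[H^2]$, $P_\psi=[e^{i\psi}H^2]$ and $T_\psi=I-2P_\psi$. Then $T_\psi$ is a self-adjoint unitary, and
\begin{equation}\label{eq:kernel}
T_\psi f(x)=\frac1{\pi i}\pv\int e^{i(\psi(x)-\psi(y))}f(y)\,\frac{dy}{x-y}.
\end{equation}
A \emph{sign} is a measurable function $\sigma:\bR\to\{\pm1\}$. We put $Q_\sigma=[L^2(\{\sigma=-1\})]$, so that $I-2Q_\sigma$ is the multiplication operator $M_\sigma$. The set $\cR$ of all $Q_\sigma$ is closed, and its topology is that of convergence of signs in measure. Complex conjugation exchanges $H^2$ and its orthogonal complement, so
\begin{equation}\label{eq:conj}
\ol{P_\psi f}=(I-P_{-\psi})\ol f .
\end{equation}
In particular, $P_{\psi_j}\to Q_\sigma$ if and only if $P_{-\psi_j}\to Q_{-\sigma}$.

Let $\cU$ be the group of unimodular functions, with convergence in measure, and let $\cB=\{[uH^2]:u\in\cU\}$. By the Beurling--Lax and Wiener theorems \cite{He}, $\cB\cup\cR$ is the set of projections whose ranges are invariant under multiplication by $e^{itx}$ for all $t\ge0$. It is therefore closed.

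\begin{lem}\label{lem:top}
The sets $\cB$, $\cB^\perp$ and $\cR$ are pairwise disjoint, and $u\mapsto[uH^2]$ induces a homeomorphism of $\cU/\bT$ onto $\cB$.
\end{lem}
\begin{proof}
Let $b(x)=(x-i)/(x+i)$ and $e(x)=\pi^{-1/2}(x+i)^{-1}$. The continuous map $Q\mapsto Q-M_bQM_b^*$ sends $[uH^2]$ to $[\mathbb Cue]$, sends $[uH^2]^\perp$ to $-[\mathbb Cue]$, and vanishes on $\cR$. This gives disjointness. It also shows that $[u_jH^2]\to[uH^2]$ implies $|\int u_j\ol u\,dw|\to1$, that is, $u_j\to u$ in $\cU/\bT$. The reverse implication is clear.
\end{proof}

Let $G(\cS)$ be the closure of $\{e^{i\psi}:\psi\in\cS\}$ in $\cU/\bT$. This is a connected abelian group, which is trivial only if $\cS=\{0\}$. A phase is \emph{countably valued} if it takes countably many values off a null set.

\begin{lem}\label{lem:group}
The group $G(\cS)$ is compact if and only if every member of $\cS$ is countably valued.
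\end{lem}
\begin{proof}
If the members of a basis are countably valued, then they are constant on the sets of a single countable partition. The unimodular functions which are constant on these sets form a compact group. Conversely, if $G(\cS)$ is compact then so is its preimage in $\cU$. The action of this compact abelian group on $L^2$ has an orthonormal basis of eigenvectors. Hence $M_\psi$ has pure point spectrum for every $\psi\in\cS$, and so $\psi$ is countably valued.
\end{proof}

From now on $\cS_0$ denotes the subspace of countably valued members of $\cS$, and $\cS_1$ is a complementary subspace. Since $G(\cS_0)$ is compact,
\begin{equation}\label{eq:reduce}
\ol{\cM(\cS)}=\{M_gQM_g^*:g\in G(\cS_0),\ Q\in\ol{\cM(\cS_1)}\}.
\end{equation}
Thus $\ol{\cM(\cS)}$ is compact if and only if $\ol{\cM(\cS_1)}$ is compact.

\section{Strange limits for measurable phases}

The basic fact about strange limits in this paper is that phases with a common limit may be added.

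\begin{lem}\label{lem:add}
Let $\chi$ be the indicator function of a set of finite measure and let $\sigma$ be a sign. If $T_{\phi_j}\chi\to\sigma\chi$ and $T_{\psi_j}\chi\to\sigma\chi$ in $L^2$, then $T_{\phi_j+\psi_j}\chi\to\sigma\chi$ in $L^2$.
\end{lem}
\begin{proof}
Cotlar's identity states that
\[
fT_0g+gT_0f=T_0(fg+T_0f\cdot T_0g),\qquad f,g\in L^2\cap L^4.
\]
(It follows on splitting $f$ and $g$ into analytic and coanalytic parts.) Take $f=e^{-i\phi_j}\chi$ and $g=e^{-i\psi_j}\chi$, and multiply by $e^{i(\phi_j+\psi_j)}$. With $a_j=T_{\phi_j}\chi$ and $b_j=T_{\psi_j}\chi$, this gives
\[
\chi(a_j+b_j)=T_{\phi_j+\psi_j}(\chi+a_jb_j).
\]
By the theorem of M.~Riesz, $a_j$ and $b_j$ are bounded in $L^8$. They therefore converge to $\sigma\chi$ in $L^4$, and so $a_jb_j\to\chi$ in $L^2$. Since $T_{\phi_j+\psi_j}$ is unitary, the result follows.
\end{proof}

We shall often use the following consequence. If $P_{\phi_j}$, $P_{\psi_j}$ and $P_{\phi_j+\psi_j}$ converge to $Q_{\sigma_1}$, $Q_{\sigma_2}$ and $Q_{\sigma_3}$ respectively, then
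\begin{equation}\label{eq:order}
\{\sigma_1=\sigma_2\ne\sigma_3\}\text{ is a null set.}
\end{equation}

For a phase $\psi$ and a bounded interval $J$, define
\[
D_J\psi(x)=\frac1\pi\pv\int_J\frac{\psi(x)-\psi(y)}{1+(\psi(x)-\psi(y))^2}\,\frac{dy}{x-y}.
\]
We have $\int_0^\infty e^{-t}\sin(at)\,dt=a/(1+a^2)$, and the truncated Hilbert transforms are uniformly bounded and strongly convergent on $L^2$. It follows from \eqref{eq:kernel} that the principal value exists in $L^2$ and that
\begin{equation}\label{eq:abel}
D_J\psi=\re\int_0^\infty e^{-t}\,T_{t\psi}\chi_J\,dt .
\end{equation}

\begin{thm}\label{thm:tauber}
For a sequence of phases $\psi_j$ and a sign $\sigma$, the following are equivalent:
\begin{enumerate}
\item[(i)] $P_{t\psi_j}\to Q_\sigma$ for every $t>0$;
\item[(ii)] $P_{t\psi_j}\to Q_\sigma$ for almost every $t>0$;
\item[(iii)] $D_J\psi_j\to\sigma$ in $L^2(J)$ for every bounded interval $J$.
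\end{enumerate}
\end{thm}
\begin{proof}
Clearly (i) implies (ii), and (ii) implies (iii) by \eqref{eq:abel} and dominated convergence. Assume (iii), fix $J$, and put $r_j(s)=\|T_{s\psi_j}\chi_J-\sigma\chi_J\|^2$. By \eqref{eq:abel},
\[
\int_0^\infty e^{-s}r_j(s)\,ds=2|J|-2\int_J\sigma\,D_J\psi_j\,dx\to0.
\]
Fix $t>0$. Then $\int_0^t(r_j(s)+r_j(t-s))\,ds\to0$, so there are $s_j\in(0,t)$ with $r_j(s_j)\to0$ and $r_j(t-s_j)\to0$. Lemma~\ref{lem:add} gives $r_j(t)\to0$. The functions $\chi_J$ span a dense subspace of $L^2$, and (i) follows.
\end{proof}

\begin{cor}\label{cor:formula}
Let $\psi$ be a nonconstant phase. Then $P_{k\psi}$ converges as the real parameter $k\to\infty$ if and only if there is a sign $\sigma$ for which \eqref{eq:formula} holds in $L^2(J)$ for every bounded interval $J$. In this case the limit is $Q_\sigma$.
\end{cor}
\begin{proof}
A limit $Q$ lies in $\cB\cup\cR$ and commutes with every $M_{e^{it\psi}}$. If $Q\in\cB$, then each $e^{it\psi}$ is constant by Lemma~\ref{lem:top}, and so $\psi$ is constant. Thus $Q\in\cR$. Now apply Theorem~\ref{thm:tauber} to $\psi/\eps_j$, for arbitrary sequences of positive numbers $\eps_j\to0$.
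\end{proof}

We say that $\psi$ is \emph{differentiable in measure} if $(\psi(\cdot+h)-\psi)/h$ converges in measure, as $h\to0$, to a finite function $\psi'$. This includes all functions which are differentiable almost everywhere.

\begin{prop}\label{prop:derivative}
Let $\psi$ be differentiable in measure and let $f\in L^2$ vanish on $\{\psi'=0\}$. Then $P_{k\psi}f\to\chi_{\{\psi'<0\}}f$ as $k\to\infty$.
\end{prop}
\begin{proof}
Let $g_k$ be the unitary Fourier transform of $e^{-ik\psi}f$, and let $\mu_k$ be the image of $|g_k(\xi)|^2d\xi$ under $\xi\mapsto\xi/k$. For each real $t$,
\begin{align*}
\int e^{it\xi}\,d\mu_k(\xi)
&=\int e^{-ik(\psi(x+t/k)-\psi(x))}f(x+t/k)\ol{f(x)}\,dx\\
&\to\int e^{-it\psi'}|f|^2\,dx .
\end{align*}
By L\'evy's continuity theorem, $\mu_k$ converges weakly to the image of $|f|^2dx$ under $-\psi'$. This measure has no atom at $0$, so
\[
\|P_{k\psi}f\|^2=\mu_k((0,\infty))\to\int_{\{\psi'<0\}}|f|^2\,dx.
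\]
Apply this separately to $\chi_{\{\psi'>0\}}f$ and $\chi_{\{\psi'<0\}}f$.
\end{proof}

\section{Balls and spheres}

Our aim in this section is to map $\ol{\cM(\cS)}$ homeomorphically onto a convex body. Fix a linear isomorphism $\lambda\mapsto\psi_\lambda$ of $\bR^n$ onto $\cS$.

\begin{defn}
The space $\cS$ is \emph{oriented} if for every $\lambda\ne0$ the projections $P_{k\psi_\lambda}$ converge as $k\to\infty$, and the limit depends continuously on $\lambda\in\bR^n\setminus\{0\}$.
\end{defn}

By Corollary~\ref{cor:formula} these limits have the form $Q_{\sigma_\lambda}$, and $\sigma_{-\lambda}=-\sigma_\lambda$ by \eqref{eq:conj}. In the next three lemmas $\cS$ is oriented and $n\ge1$. Let $\ol{\bR^n}$ be the radial compactification of $\bR^n$, which has a point $\infty\lambda$ for each unit vector $\lambda$. Define $\theta(\lambda)=P_{\psi_\lambda}$ and $\theta(\infty\lambda)=Q_{\sigma_\lambda}$.

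\begin{lem}\label{lem:cont}
The map $\theta$ is continuous on $\ol{\bR^n}$, with range $\ol{\cM(\cS)}$, and it is injective on $\bR^n$.
\end{lem}
\begin{proof}
The restrictions of $\theta$ to $\bR^n$ and to the sphere at infinity are continuous. So it suffices to show that $\theta(k_j\lambda_j)\to Q_{\sigma_\lambda}$ when $k_j\to\infty$ and $\lambda_j\to\lambda\ne0$. Fix a bounded interval $J$ and $\eta>0$. Choose a basis $\mu_1,\dots,\mu_n$ of $\bR^n$ with mean $\lambda$, so close to $\lambda$ that
\[
A=\{x\in J:\sigma_{\mu_i}(x)=\sigma_\lambda(x)\text{ for all }i\}
\]
satisfies $|J\setminus A|<\eta^2$. Then $k_j\lambda_j=\sum_ik_{ij}\mu_i$, where $k_{ij}\to\infty$ for each $i$. Applying Lemma~\ref{lem:add} $n-1$ times gives $T_{k_j\psi_{\lambda_j}}\chi_A\to\sigma_\lambda\chi_A$. Hence
\[
\limsup_j\|T_{k_j\psi_{\lambda_j}}\chi_J-\sigma_\lambda\chi_J\|\le2\eta,
\]
and continuity follows. The range is compact and contains $\cM(\cS)$ as a dense subset.

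If $\theta(\lambda)=\theta(\mu)$ for $\lambda,\mu\in\bR^n$, then $P_{k\psi_{\lambda-\mu}}=P$ for all integers $k$. Since $P\notin\cR$, this forces $\lambda=\mu$.
\end{proof}

The next lemma supplies a substitute for the derivative. It rests on the familiar description of total orders on the group $\bQ^n$.

\begin{lem}\label{lem:field}
There is a measurable map $v:\bR\to S^{n-1}$ such that, for each $\lambda\ne0$, we have $\ip v\lambda\ne0$ and $\sigma_\lambda=\sgn\ip v\lambda$ almost everywhere.
\end{lem}
\begin{proof}
Let $C_x=\{\lambda\in\bQ^n\setminus\{0\}:\sigma_\lambda(x)=1\}$. For almost every $x$ the sets $C_x$, $-C_x$ and $\{0\}$ partition $\bQ^n$, and $C_x$ is closed under addition by \eqref{eq:order}. If $0$ were in the convex hull of $C_x$, it would be a rational convex combination of points of $C_x$, and hence a sum of such points. This is impossible, so there is a unit vector $v(x)$ with $\ip{v(x)}\lambda\ge0$ for all $\lambda\in C_x$.

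For $\lambda\in\bR^n$ we now have $\ip{v(x)}\lambda>0$ if and only if all the rational points in some neighbourhood of $\lambda$ belong to $C_x$. Open hemispheres generate the Borel sets of $S^{n-1}$, so $v$ is measurable. Rational approximation and the continuity of $\lambda\mapsto\sigma_\lambda$ show that $\sigma_\lambda=\sgn\ip v\lambda$ almost everywhere on $\{\ip v\lambda\ne0\}$.

Suppose that $\ip v\lambda=0$ on a set of positive measure, where $\lambda\ne0$. For some $\mu$ we have $\ip v\mu>0$ on a subset $A$ of positive measure. Then $\sigma_{\lambda\pm t\mu}=\pm1$ almost everywhere on $A$ for $t>0$. Letting $t\to0$ contradicts continuity at $\lambda$.
\end{proof}

Consider the zonoid
\[
Z=\Big\{\int gv\,dw:\ g:\bR\to[-1,1]\text{ measurable}\Big\}\subseteq\bR^n.
\]
It is compact, convex and symmetric, with support function $h(\lambda)=\int|\ip v\lambda|\,dw$. Since $h(\lambda)>0$ for $\lambda\neq0$, the origin is an interior point. Define $\Phi:\ol{\bR^n}\to Z$ by
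\[
\Phi(\lambda)=\int\tanh(\ip v\lambda)\,v\,dw,\qquad
\Phi(\infty\lambda)=\int\sigma_\lambda\,v\,dw .
\]

\begin{lem}\label{lem:zonoid}
The map $\Phi$ is continuous. It maps $\bR^n$ bijectively onto the interior of $Z$, and the sphere at infinity onto $\partial Z$. Moreover, $\Phi(\infty\lambda)=\Phi(\infty\mu)$ if and only if $\sigma_\lambda=\sigma_\mu$ almost everywhere.
\end{lem}
\begin{proof}
Continuity follows from Lemma~\ref{lem:field} and dominated convergence. Let $z=\int gv\,dw$ with $|g|\le1$, and let $\lambda$ be a unit vector. Then
\[
h(\lambda)-\ip z\lambda=\int|\ip v\lambda|\,(1-g\sigma_\lambda)\,dw,
\]
which vanishes if and only if $g=\sigma_\lambda$ almost everywhere. Also $z\in\partial Z$ if and only if it vanishes for some $\lambda$. This proves the assertions about the sphere at infinity. Since $|\tanh|<1$, it also shows that $\Phi(\bR^n)$ lies in the interior of $Z$.

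On $\bR^n$ we have $\Phi=\nabla L$, where $L(\lambda)=\int\log\cosh\ip v\lambda\,dw$. The Hessian of $L$ is positive definite, so $\Phi$ is injective on $\bR^n$. If $z$ is an interior point of $Z$, then for some $c>0$,
\[
L(\lambda)-\ip z\lambda\ge h(\lambda)-\log2-\ip z\lambda\ge c|\lambda|-\log2.
\]
The left hand side therefore attains its minimum at some $\lambda$, and there $\Phi(\lambda)=z$.
\end{proof}

\begin{thm}\label{thm:ball}
Let $\cS$ be oriented, of dimension $n\ge1$. Then
\[
\ol{\cM(\cS)}=\cM(\cS)\cup\{Q_{\sigma_\lambda}:\lambda\ne0\},
\]
and there is a homeomorphism of this set onto $\ol{\bB^n}$ which takes $\cM(\cS)$ onto the open ball $\bB^n$. There is also a homeomorphism of $\Sigma(\cS)$ onto $S^n$ under which orthogonal complementation becomes the antipodal map.
\end{thm}
\begin{proof}
By Lemmas~\ref{lem:top}, \ref{lem:cont} and~\ref{lem:zonoid}, the maps $\theta$ and $\Phi$ have the same fibres. Both are continuous surjections from a compact space onto a Hausdorff space, so both are quotient maps. They therefore induce a homeomorphism $\ol{\cM(\cS)}\to Z$. Composing with the radial homeomorphism $Z\to\ol{\bB^n}$ gives the required map $\beta$.

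By Lemma~\ref{lem:top}, the closures of $\cM(\cS)$ and $\cM(\cS)^\perp$ meet exactly in the projections $Q=Q_{\sigma_\lambda}$. For these we have $|\beta(Q)|=1$ and $\beta(Q^\perp)=-\beta(Q)$. Hence the formulae
\[
\Psi(Q)=\big(\beta(Q),\sqrt{1-|\beta(Q)|^2}\big),\qquad \Psi(Q^\perp)=-\Psi(Q),
\]
for $Q\in\ol{\cM(\cS)}$, define a continuous bijection of the compact space $\Sigma(\cS)$ onto $S^n$.
\end{proof}

\begin{cor}\label{cor:ball}
Let $\dim\cS=n\ge1$. Suppose that every nonzero $\psi\in\cS$ is differentiable in measure, with $\psi'\ne0$ almost everywhere. Then $\cS$ is oriented, \eqref{eq:closure} holds, $\ol{\cM(\cS)}\cong\ol{\bB^n}$ and $\Sigma(\cS)\cong S^n$. In particular this applies to the span of every admissible $n$-tuple.
\end{cor}
\begin{proof}
Proposition~\ref{prop:derivative} gives the limits along rays, with $\sigma_\lambda=\sgn\psi_\lambda'$. If $\lambda_j\to\lambda\ne0$ then $\psi'_{\lambda_j}\to\psi'_\lambda\neq0$ almost everywhere, so $\sigma_{\lambda_j}\to\sigma_\lambda$ almost everywhere. Now apply Theorem~\ref{thm:ball}.
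\end{proof}

We now restore the countably valued functions. For a compact space $G$, the join $G*S^{m-1}$ is obtained from $G\times\ol{\bB^m}$ by collapsing $G\times\{z\}$ to a point for each $z\in S^{m-1}$. When $m=0$ it is just $G$.

\begin{thm}\label{thm:join}
If $\cS_1$ is oriented, of dimension $m\ge0$, then $\ol{\cM(\cS)}$ is homeomorphic to $G(\cS_0)*S^{m-1}$. It is homeomorphic to a closed ball only if $\cS_0=\{0\}$.
\end{thm}
\begin{proof}
Write $G=G(\cS_0)$. By \eqref{eq:reduce}, $(g,Q)\mapsto M_gQM_g^*$ is a continuous surjection from $G\times\ol{\cM(\cS_1)}\cong G\times\ol{\bB^m}$ onto $\ol{\cM(\cS)}$. It sends $G\times\{Q_\sigma\}$ to $Q_\sigma$, and it sends $G\times\cM(\cS_1)$ into $\cB$. It is injective on the latter set. Indeed, by Lemma~\ref{lem:top} we need only check that $\psi=0$ if $\psi\in\cS_1$ and $e^{i\psi}\in G$. In this case $P_{k\psi}$ stays in a compact subset of $\cB$ for integer $k$, so it cannot converge to a point of $\cR$.

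This identifies the closure with the join. If $g_0\in G$ is not the identity, then $(g,z)\mapsto(g_0g,-z)$ induces a continuous self-map of the join with no fixed point. By Brouwer's theorem the join is not a ball.
\end{proof}

\begin{eg}
Let $\cS$ be spanned by $\chi_{(-\infty,0)}$, $x$, $\log|x|$ and $x^{-1}$. Then $\ol{\cM(\cS)}\cong\bT*S^2\cong S^4$. Here $\Sigma(\cS)$ is the extended hyperbolic lattice of \cite{KP2}, which is shown to be compact in \cite[Example 4.12]{LP}. We see that it is the union of two $4$-spheres which meet in a $2$-sphere.
\end{eg}

\section{Compact closures}

We turn to necessary conditions. The first two lemmas show that compactness places us in the setting of Theorem~\ref{thm:tauber}.

\begin{lem}\label{lem:proper}
Suppose that $\cS_0=\{0\}$ and that $\ol{\cM(\cS)}$ is compact. If $\psi_j\to\infty$ in $\cS$, then every cluster point of $P_{\psi_j}$ lies in $\cR$.
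\end{lem}
\begin{proof}
The set $\ol{\cM(\cS)}\cap\cB=\ol{\cM(\cS)}\setminus\cR$ is locally compact, and it is homeomorphic to $G(\cS)$ by Lemma~\ref{lem:top}. A connected locally compact abelian group is the product of a Euclidean space and a compact group \cite[Theorem 2.4.1]{Ru}. So $G(\cS)\cong\bR^a\times K$ with $K$ compact. The resulting continuous homomorphism $\cS\to\bR^a$ is linear, and its kernel is zero by Lemma~\ref{lem:group}. Thus $e^{i\psi_j}$ has no cluster point in $G(\cS)$, and $P_{\psi_j}$ has none in $\cB$.
\end{proof}

\begin{lem}\label{lem:slow}
Under the hypotheses of Lemma~\ref{lem:proper}, there are a sign $\sigma$ and a subsequence along which $P_{t\psi_j}\to Q_\sigma$ for every $t>0$.
\end{lem}
\begin{proof}
Let $d$ be a metric for $\ol{\cM(\cS)}$, and fix a dense sequence in the nonempty compact set $Y=\ol{\cM(\cS)}\cap\cR$. Let $Q_{\tau_j(t)}$ be the first term whose distance from $P_{t\psi_j}$ is less than $d(P_{t\psi_j},Y)+1/j$. Then $\tau_j(t)(x)$ is measurable in $(t,x)$. By Lemma~\ref{lem:proper}, $d(P_{t\psi_j},Q_{\tau_j(t)})\to0$ for each $t>0$. For all $s,t>0$ we have
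\[
\delta_j(s,t):=w\{\tau_j(s)=\tau_j(t)\ne\tau_j(s+t)\}\to0.
\]
Otherwise we could pass to a subsequence along which the three signs converge and contradict \eqref{eq:order}.

Let $c(s,t)=e^{-\max(s,t)}-e^{-s-t}$. This is a strictly positive probability density on $(0,\infty)^2$. For measurable $\rho:(0,\infty)\to\{\pm1\}$, a change of variables gives
\[
\iint\rho(s+t)(\rho(s)+\rho(t))e^{-s-t}\,ds\,dt
=\iint\rho(s)\rho(t)e^{-\max(s,t)}\,ds\,dt,
\]
and therefore
\begin{multline*}
\iint\big[1+\rho(s)\rho(t)-\rho(s+t)(\rho(s)+\rho(t))\big]e^{-s-t}\,ds\,dt\\
=\iint(1-\rho(s)\rho(t))\,c(s,t)\,ds\,dt.
\end{multline*}
The square bracket equals $4$ if $\rho(s)=\rho(t)\ne\rho(s+t)$, and is zero otherwise. Take $\rho(t)=\tau_j(t)(x)$ and integrate with respect to $dw(x)$ to obtain
\[
\iint w\{\tau_j(s)\ne\tau_j(t)\}\,c(s,t)\,ds\,dt
=2\iint\delta_j(s,t)e^{-s-t}\,ds\,dt\to0.
\]
After passing to a subsequence, there is thus an $s$ such that $\tau_j(t)-\tau_j(s)\to0$ in measure for almost every $t$. Along a further subsequence $\tau_j(s)$ converges to a sign $\sigma$. Then $P_{t\psi_j}\to Q_\sigma$ for almost every $t>0$, and hence for every $t>0$ by Theorem~\ref{thm:tauber}.
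\end{proof}

\begin{thm}\label{thm:compact}
Let $\cS$ be any finite dimensional space of phases. Then $\ol{\cM(\cS)}$ is compact if and only if every sequence tending to infinity in $\cS_1$ has a subsequence $\psi_j$ such that, for some sign $\sigma$,
\[
D_J\psi_j\to\sigma\ \text{ in }L^2(J)\ \text{ for every bounded interval }J.
\]
In this case $\ol{\cM(\cS)}$ consists of the projections $[ge^{i\psi}H^2]$, for $g\in G(\cS_0)$ and $\psi\in\cS_1$, together with the $Q_\sigma$ for the signs which arise in this way.
\end{thm}
\begin{proof}
By \eqref{eq:reduce} we may assume that $\cS=\cS_1$. Necessity follows from Lemma~\ref{lem:slow} and Theorem~\ref{thm:tauber}. Conversely, assume the condition. Every sequence in $\cS$ has a subsequence which either converges in $\cS$ or is of the kind in the statement. In the second case $P_{\psi_j}\to Q_\sigma$ by Theorem~\ref{thm:tauber}. This gives both compactness and the description of the closure.
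\end{proof}

Compactness also has a geometric consequence. Recall that the lower box dimension of a nonempty compact set $E\subseteq\bR$ is
\[
\liminf_{\eps\downarrow0}\frac{\log N(\eps)}{\log(1/\eps)},
\]
where $N(\eps)$ is the least number of closed intervals of length $\eps$ which cover $E$.

\begin{thm}\label{thm:dimension}
Let $\psi$ be a phase which is not countably valued, and suppose that $\ol{\cM(\bR\psi)}$ is compact. Then $\psi^{-1}(E)$ is null for every compact set $E$ of lower box dimension less than $1$.
\end{thm}
\begin{proof}
Let $E$ be compact and suppose that $A\subseteq\psi^{-1}(E)$ with $0<|A|<\infty$. We show that $E$ has lower box dimension $1$. Let $\Pi_\eps(s)=\eps/(\pi(s^2+\eps^2))$, and for $z=s+i\eps$ in the upper half plane put
\[
p(z)=\frac1{|A|}\int_A\Pi_\eps(s-\psi(x))\,dx.
\]
This function is positive and harmonic, and
\begin{equation}\label{eq:grad}
|\nabla p(z)|=\frac1{\pi|A|}\Big|\int_A\frac{dx}{(\psi(x)-z)^2}\Big|\le\frac{p(z)}\eps.
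\end{equation}
We claim that
\begin{equation}\label{eq:little}
\eps\int|\nabla p(s+i\eps)|\,ds\to0\quad\text{as }\eps\to0.
\end{equation}

By Lemma~\ref{lem:slow}, it suffices to prove this along a sequence of values of $\eps$ for which $P_{t\psi/\eps}\to Q_\sigma$ for every $t>0$. Let $B$ be either of the sets $A\cap\{\sigma=\pm1\}$, and consider the $L^2$-valued function
\[
g_z=\frac{\chi_B}{\psi-z}=i\int_0^\infty e^{iks}e^{-k\eps}e^{-ik\psi}\chi_B\,dk .
\]
For $R=P$ or $R=P^\perp$, Plancherel's theorem in the variable $s$ gives
\[
\eps\int\|Rg_{s+i\eps}\|^2\,ds=2\pi\int_0^\infty e^{-2t}\|R(e^{-it\psi/\eps}\chi_B)\|^2\,dt.
\]
Both of these quantities are at most $\pi|A|$. One of them tends to zero: that for $P$ if $\sigma=1$ on $B$, and that for $P^\perp$ if $\sigma=-1$ on $B$. By \eqref{eq:conj}, every $g\in L^2$ satisfies
\[
\Big|\int g^2\,dx\Big|=|\ip g{\ol g}|\le2\|Pg\|\,\|P^\perp g\|.
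\]
Hence $\eps\int|\int g_{s+i\eps}^2\,dx|\,ds\to0$, by the Cauchy--Schwarz inequality. Adding the two choices of $B$ and using \eqref{eq:grad} proves \eqref{eq:little}.

Now let $F(\eps)=\int(p\log p)(s+i\eps)\,ds$. Locally uniformly in $\eps>0$, the function $p$ is comparable to $(1+s^2)^{-1}$, and its first and second derivatives are $O(p)$. So we may differentiate under the integral, and $\int\partial_s^2(p\log p)\,ds=0$. By \eqref{eq:grad} and \eqref{eq:little},
\[
0\le F''(\eps)=\int\Delta(p\log p)\,ds=\int\frac{|\nabla p|^2}p\,ds=o(\eps^{-2}).
\]
Integrating twice gives $F(\eps)=o(\log(1/\eps))$.

Finally, cover $E$ by $N=N(\eps)$ intervals of length $\eps$, with centres $c_i$, and let $q(s)=N^{-1}\sum_i\Pi_\eps(s-c_i)$. Since $|(\log\Pi_\eps)'|\le1/\eps$, we have $q(s)\ge\Pi_\eps(s-r)/(2N)$ for all $r\in E$. Both $p(\cdot+i\eps)$ and $q$ are probability densities. Jensen's inequality and the definition of $p$ therefore give
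\[
F(\eps)\ge\int p\log q\,ds\ge\int\Pi_\eps\log\frac{\Pi_\eps}{2N}\,ds
=\log(1/\eps)-\log N-O(1).
\]
Thus $\log N(\eps)\ge(1-o(1))\log(1/\eps)$, as required.
\end{proof}

\begin{defn}
A function $\psi$ is \emph{H\"older differentiable almost everywhere} if for almost every $x$ there is $\alpha>0$, depending on $x$, with
\[
\psi(x+h)=\psi(x)+h\psi'(x)+O(|h|^{1+\alpha})\quad\text{as }h\to0.
\]
A \emph{modulus of continuity} is a continuous, nondecreasing, concave function $\omega$ on $[0,\infty)$ which vanishes exactly at $0$. We write $C^{1,\omega}$ for the $C^1$ functions which satisfy $|\psi'(x)-\psi'(y)|=O(\omega(|x-y|))$ on each bounded interval.
\end{defn}

\begin{thm}\label{thm:holder}
Suppose that the members of $\cS$ are H\"older differentiable almost everywhere, or that $\cS\subseteq C^{1,\omega}$ where $\omega$ satisfies \eqref{eq:omega}.
\begin{enumerate}
\item[(i)] For nonzero $\psi\in\cS$, the projections $P_{k\psi}$ converge as $k\to\infty$ if and only if $\psi'\ne0$ almost everywhere.
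\item[(ii)] The set $\ol{\cM(\cS)}$ is compact if and only if $\psi'\ne0$ almost everywhere for every $\psi\in\cS\setminus\cS_0$. It is then homeomorphic to $G(\cS_0)*S^{m-1}$, where $m=\dim(\cS/\cS_0)$.
\item[(iii)] The set $\ol{\cM(\cS)}$ is homeomorphic to a closed ball if and only if $\psi'\ne0$ almost everywhere for every nonzero $\psi\in\cS$.
\end{enumerate}
\end{thm}
\begin{proof}
The conditions are sufficient by Corollary~\ref{cor:ball} and Theorem~\ref{thm:join}. For necessity, let $\psi\in\cS\setminus\cS_0$ and suppose that $\ol{\cM(\bR\psi)}$ is compact. We show that $\{\psi'=0\}$ is null.

Under the first hypothesis, $\{\psi'=0\}$ is covered, up to a null set, by the sets $A_N$ of points $x\in[-N,N]$ such that
\[
|\psi(x+h)-\psi(x)|\le N|h|^{1+1/N}\quad\text{for }|h|\le1/N.
\]
Cut $[-N,N]$ into intervals of small length $r$. We see that $\ol{\psi(A_N)}$ is covered by $O(1/r)$ intervals of length $O(r^{1+\alpha})$, where $\alpha=1/N$. Under the second hypothesis, let $A_N=\{x\in[-N,N]:\psi'(x)=0\}$. For some $\alpha>0$ there is a sequence $r\to0$ with $\omega(r)\le r^\alpha$, and the same covering estimate holds along this sequence. In either case $\ol{\psi(A_N)}$ is empty or is a compact set of lower box dimension at most $1/(1+\alpha)$. By Theorem~\ref{thm:dimension}, each $A_N$ is null.

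This proves (ii), and (iii) then follows from Theorem~\ref{thm:join}. For (i), suppose that the limit exists. It lies in $\cR$ by Corollary~\ref{cor:formula}, so $\psi$ is not countably valued, by Lemmas~\ref{lem:top} and~\ref{lem:group}. By \eqref{eq:conj} there is also a limit as $k\to-\infty$. Thus $\ol{\cM(\bR\psi)}$ is compact, and the argument above applies.
\end{proof}

\begin{eg}
Let $\psi'$ be a nonnegative $C^\infty$ function whose zero set is a Cantor set of positive measure. Although $\psi$ is smooth and strictly increasing, $[e^{ik\psi}H^2]$ has no limit and $\ol{\cM(\bR\psi)}$ is not compact.
\end{eg}

\section{Closures with prescribed boundary}

It remains to show that \eqref{eq:omega} cannot be weakened. We construct a phase which, at each frequency, looks piecewise affine off a small set. Its slopes decrease to zero, and their signs trace out a given continuum.

\begin{lem}\label{lem:affine}
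Let $\eta_j\to0$, and let $U_j$ be a finite disjoint union of intervals $J\subseteq[0,1]$ of length at most $\eta_j$. Suppose that on each of these intervals the function $\phi_j$ is within $\eta_j$ of an affine function whose slope $a_J$ satisfies $a_J|J|\ge1/\eta_j$. Then $P_{\phi_j}(\chi_{U_j}f)\to0$ for every $f\in L^2$.
\end{lem}
\begin{proof}
We may assume that $f$ is continuous and $|f|\le1$. Then $e^{-i\phi_j}\chi_{U_j}f$ differs in $L^2$ by $o(1)$ from a function
\[
g_j=\sum_Jc_Je^{-ia_Jx}\chi_J,\qquad|c_J|\le1.
\]
We must show that $Pg_j\to0$. Given $\delta>0$, choose a Schwartz function $b$ with compactly supported Fourier transform and $\|b-\chi_{[0,1]}\|_1<\delta$. Form $\tilde g_j$ by replacing each $\chi_J$ by $b((x-\inf J)/|J|)$. Then $\|g_j-\tilde g_j\|_1\le\delta$, and $P\tilde g_j=0$ for large $j$. Since $P$ is of weak type $(1,1)$ and is bounded on $L^4$, there is an absolute constant $c$ such that
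\[
|\{|Pg_j|>t\}|\le c\min(\delta/t,\,t^{-4}),\qquad t>0,
\]
for these $j$. Hence $\|Pg_j\|_2^2\le3c\,\delta^{2/3}$.
\end{proof}

\begin{thm}\label{thm:exotic}
Let $\omega$ be a modulus of continuity for which \eqref{eq:omega} fails, and let $X$ be a nonempty compact connected metric space. There is $\psi\in C^{1,\omega}$, with $\psi'=0$ on a set of positive measure, such that $\cM=\cM(\bR\psi)$ is homeomorphic to $\bR$, the closure $\ol\cM$ is compact, and $\ol\cM\setminus\cM$ is the disjoint union of two copies of $X$. These are the cluster sets of $P_{k\psi}$ as $k\to\pm\infty$.
\end{thm}
\begin{proof}
We first define a Cantor set $C$ and a function $\phi$ on $[0,1)$. Since $\log\omega(r)/\log r\to0$, we can choose nondecreasing powers of two $q_n$, with $1\le q_n\le n$, which tend to infinity so slowly that
\begin{equation}\label{eq:slowq}
\omega(2^{-16q_{n+1}n^2})\ge2^{-n^2/2}\quad\text{for all large }n.
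\end{equation}
Put $L_1=1$ and $L_{n+1}=L_n+4nq_n$, and for $x\in[0,1)$ let
\[
N_n(x)=L_n+4n\lfloor q_nx\rfloor.
\]
Thus $n\le L_n\le N_n\le L_{n+1}-4n$. The \emph{$n$-cell} of $x$ is the half-open dyadic interval of length $2^{-N_n(x)}$ containing $x$, and we write $x_n$ for its left endpoint. Both $N_n$ and $N_{n+1}$ are constant on dyadic intervals of length $2^{-n}$. So the $n$-cells form a finite partition of $[0,1)$, and each is a union of $(n+1)$-cells of equal length. For every $n$, remove from each $n$-cell $J$ the points at distance less than $2^{-n-2}|J|$ from its endpoints. What remains is a compact set $C$ with $|C|\ge1/2$.

Regard $X$ as a subset of $[0,1]^{\mathbb N}$, and split $C$ into sets $C_1,C_2,\dots$ of positive measure. For $\xi\in X$ let $\rho_\xi=-1$ on
\[
\bigcup_i\{x\in C_i:|C_i\cap[0,x]|<\xi(i)|C_i|\},
\]
and let $\rho_\xi=1$ elsewhere. Then $\xi\mapsto\rho_\xi$ embeds $X$ in $L^1[0,1]$. As $X$ is compact and connected, we can concatenate finer and finer finite chains to obtain a sequence $\xi_n$, with cluster set $X$, whose consecutive distances tend to zero. Dyadic averages converge uniformly on compact subsets of $L^1[0,1]$. Taking their signs, we obtain functions $\tau_n:[0,1)\to\{\pm1\}$, constant on dyadic intervals of length $2^{-n}$, such that
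\begin{equation}\label{eq:tau}
\tau_n-\rho_{\xi_n}\to0\quad\text{and}\quad\tau_n-\tau_{n-1}\to0\quad\text{in }L^1[0,1].
\end{equation}
Define
\[
\phi(x)=\sum_{n\ge1}2^{-n^2}\tau_n(x)(x_{n+1}-x_n),\qquad x\in[0,1),
\]
and put $\phi=0$ elsewhere. On an $n$-cell $J$ the first $n-1$ terms are constant. Also $\sum_{i>n}(x_{i+1}-x_i)=x-x_{n+1}$. Hence there is a constant $c_J$ with
\begin{equation}\label{eq:cell}
|\phi(x)-c_J-2^{-n^2}\tau_n(x)x|\le2^{1-n^2-N_{n+1}(x)},\qquad x\in J.
\end{equation}

Next we extend $\phi|_C$ to a function $\psi\in C^{1,\omega}$. Let $x,y$ be distinct points of $C$ in the same $1$-cell, let $n$ be maximal such that they share an $n$-cell, and put $\ell=2^{-N_{n+1}(x)}$. Since $N_{n+1}\le L_{n+2}\le1+2q_{n+1}(n+1)(n+2)$, the definition of $C$ gives
\[
|x-y|\ge2^{-n-2}\ell\ge2^{-16q_{n+1}n^2}.
\]
By \eqref{eq:cell},
\[
|\phi(x)-\phi(y)|\le2^{-n^2}(|x-y|+4\ell)\le2^{n+5-n^2}|x-y|.
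\]
Points of $C$ in different $1$-cells are a fixed distance apart. So \eqref{eq:slowq} yields
\begin{equation}\label{eq:flat}
|\phi(x)-\phi(y)|=O(|x-y|\,\omega(|x-y|)),\qquad x,y\in C.
\end{equation}

We use the usual Whitney construction. Put $\psi=\phi$ on $C$. On a bounded complementary interval $(a,b)$, with $t=(x-a)/(b-a)$, put
\[
\psi(x)=\phi(a)+(\phi(b)-\phi(a))(3t^2-2t^3)+(b-a)\,\omega(b-a)\,t^2(1-t)^2.
\]
On an unbounded complementary interval with endpoint $a$, put $\psi(x)=\phi(a)+(x-a)^2$. Each piece is a nonconstant polynomial whose derivative vanishes at the endpoints. On a bounded piece $\psi''=O(\omega(b-a)/(b-a))$, by \eqref{eq:flat}. As $\omega$ is concave, $|\psi'(x)-\psi'(y)|=O(\omega(|x-y|))$ within each piece, uniformly on bounded sets. It follows that \eqref{eq:flat} holds for $\psi$ when $x\in C$ and $y$ ranges over a bounded interval. Thus $\psi'=0$ on $C$. Two points in different pieces have a point of $C$ between them, so $\psi\in C^{1,\omega}$. Also $\psi'\ne0$ almost everywhere off $C$.

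Finally we find the cluster sets. Let $\sigma_\xi$ be the sign equal to $\rho_\xi$ on $C$ and to $\sgn\psi'$ off $C$. Put $\kappa_n=L_n+(n-1)(n-2)$. For large $k=2^\kappa$, define $n=n(k)$ by $\kappa_n\le\kappa<\kappa_{n+1}$. We claim that
\begin{equation}\label{eq:track}
P_{k\psi}-Q_{\sigma_{\xi_{n(k)}}}\to0\quad\text{strongly as }k\to\infty.
\end{equation}
On $L^2(\bR\setminus C)$ this is Proposition~\ref{prop:derivative}.

Call an $i$-cell $J$ \emph{good} if
\[
N_i+i^2+i\le\kappa\le N_{i+1}+i^2-i\quad\text{on }J.
\]
By \eqref{eq:cell}, on such a cell $k\phi$ is within $2^{1-i}$ of an affine function whose slope has sign $\tau_i$ and modulus at least $2^i/|J|$. By the choice of $n$, the left inequality holds everywhere for $i=n-1$, and the right inequality holds everywhere for $i=n$. Hence $x$ lies in exactly one good cell with $i\in\{n-1,n\}$ unless
\[
n^2-3n+2<\kappa-N_n(x)<n^2+n.
\]
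Distinct values of $N_n$ differ by at least $4n$, so this exception occurs on a set of measure at most $1/q_n$.

Let $U_k^\pm$ be the union of the good $i$-cells, for $i\in\{n-1,n\}$, on which $\tau_i=\pm1$. By \eqref{eq:tau}, the set $U_k^\pm$ differs from $\{x\in[0,1):\rho_{\xi_n}(x)=\pm1\}$ by a set of measure $o(1)$. For $f\in L^2(C)$, Lemma~\ref{lem:affine} and \eqref{eq:conj} give
\[
\|P(e^{-ik\phi}\chi_{U_k^+}f)\|\to0,\qquad
\|P^\perp(e^{-ik\phi}\chi_{U_k^-}f)\|\to0.
\]
Since $\phi=\psi$ on $C$, this proves \eqref{eq:track}.

It follows that the orbit is relatively compact. Its cluster set at $+\infty$ is $\{Q_{\sigma_\xi}:\xi\in X\}$ and, by \eqref{eq:conj}, its cluster set at $-\infty$ is $\{Q_{-\sigma_\xi}:\xi\in X\}$. Each is homeomorphic to $X$, and they are disjoint because their signs differ off $C$. Both lie in $\cR$, so $k\mapsto P_{k\psi}$ is a proper map into $\cB$. It is injective, since otherwise it would be periodic. It is therefore a homeomorphism of $\bR$ onto $\cM$.
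\end{proof}

\begin{rem}
If $X$ is a point, then the limits exist and $\ol\cM$ is an arc, although $\psi'$ vanishes on a set of positive measure. So all three parts of Theorem~\ref{thm:holder} fail for every modulus which does not satisfy \eqref{eq:omega}. If $X$ is not a point, then $\ol\cM$ contains a dense open copy of $\bR$ with infinite complement, and so it is not a ball. For merely measurable phases, Theorem~\ref{thm:compact} characterises compactness, but we claim only that the hypothesis of Theorem~\ref{thm:ball} is sufficient for the closure to be a ball.
\end{rem}

\end{document}
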